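# A short proof that consistent dihedral sign patterns are realizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvo Cortes and Tillmann-Morris proved that the connected components of $\mathcal M_{0,n}(\mathbb R)$ correspond to the sign patterns of the dihedral coordinates that are consistent with the extended $u$-relations. This settled the type $A$ case of a conjecture of Arkani-Hamed, He and Lam. We give a one-page proof from the definitions. Every sign pattern determines a tournament, and consistency forbids directed triangles in it. The tournament is therefore a linear order, and we place the marked points on the line in that order. The proof needs only $\binom{n-1}{3}$ of the $\binom n4$ extended relations, and none of these can be omitted.

## 1. Statement and previous work

Fix $n\ge4$ and put $m=n-1$. The space $\mathcal M_{0,n}(\mathbb R)$ consists of the $n$-tuples $z=(z_0,\dots,z_m)$ of distinct points of $\mathbb P^1(\mathbb R)$, modulo $\mathrm{PGL}_2(\mathbb R)$. Labels of points are read modulo $n$, so $z_n=z_0$.

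A *chord* is a pair of non-adjacent vertices of the $n$-gon with vertices $0,1,\dots,m$. Its *dihedral coordinate* is the cross-ratio

$$
u_{ij}=u_{ji}=\frac{(z_{i+1}-z_j)(z_i-z_{j+1})}{(z_i-z_j)(z_{i+1}-z_{j+1})}. \tag{1}
$$

Let $A,B,C,D$ be a partition of the vertices into four non-empty cyclic intervals, in cyclic order. For a family $x=(x_{ij})$ indexed by the chords, write $x_{A,C}=\prod_{i\in A,\,j\in C}x_{ij}$. The *extended $u$-relation* of the partition is

$$
u_{A,C}+u_{B,D}=1 .
$$

A *sign pattern* $s$ assigns $s_{ij}\in\{+1,-1\}$ to every chord. It *violates* this relation if $s_{A,C}=s_{B,D}=-1$. It is *consistent* if it violates no extended $u$-relation. Put

$$
\mathcal M(s)=\{z\in\mathcal M_{0,n}(\mathbb R):\ \operatorname{sgn}u_{ij}(z)=s_{ij}\text{ for every chord}\}.
$$

The *positive part* $\mathcal M(+)$ is the set given by the all-positive pattern.

For $1\le a<b<c\le m$, let $R_{abc}$ be the extended relation given by the integer intervals

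$$
A=[0,a),\qquad B=[a,b),\qquad C=[b,c),\qquad D=[c,n).
$$

**Theorem.** *For a sign pattern $s$, the following are equivalent.*

* (i) *$\mathcal M(s)$ is non-empty.*
* (ii) *$s$ is consistent.*
* (iii) *$s$ violates none of the $\binom{n-1}{3}$ relations $R_{abc}$.*

*When these conditions hold, $\mathcal M(s)$ is connected and is isomorphic to $\mathcal M(+)$ as a semi-algebraic set.*

### Previous work

Arkani-Hamed, He and Lam conjectured that, for every cluster configuration space of finite type, the number of real components equals the number of consistent sign patterns [1, Conjecture 11.1]. Type $A$ is the case of $\mathcal M_{0,n}$.

Calvo Cortes and Tillmann-Morris settled that case [3, Theorem 1.4]. Their theorem is the one above without condition (iii), and theirs is the only earlier proof I know of. It constructs monomial maps between dihedral charts and uses them in a sorting algorithm. Termination is proved by a double induction on the number of negative chords and the length of the shortest one. The induction needs several case analyses and computer enumerations for the heptagon and the octagon. The authors call their approach "long and technical" and express the hope that another combinatorial characterization of consistency will give a more elegant proof.

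### What is new

The main contribution is the proof in Section 2. It uses one chart, needs no induction or computer calculation, and relies on no result from the literature. It also gives two refinements of the theorem of [3]:

* the smaller test (iii) suffices;
* this test is irredundant, as shown in Section 3.

The ingredients are classical. Dihedral coordinates go back to Koba and Nielsen [4], and their telescoping products appear in Brown [2, §2.2]. Lam [5, §1.3] notes that they are related to the differences $z_b-z_a$ by an invertible monomial transformation. For a pattern already known to be realizable, [3, Lemma 2.7] recovers the signs of these differences recursively.

Our observation is that the monomial transformation can be applied to an *arbitrary* sign pattern, and that condition (iii) then becomes transitivity. This follows the analogy with oriented matroids suggested in [1]: it parallels the familiar argument that uniform oriented matroids of rank two are realizable.

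## 2. Proof of the theorem

Normalize $z_0=\infty$, $z_1=0$ and $z_m=1$. Then $\mathcal M_{0,n}(\mathbb R)$ is the set of tuples $(z_1,\dots,z_m)$ of distinct real numbers with $z_1=0$ and $z_m=1$.

### Step 1. Differences are monomials

Let $x$ be any family of non-zero real numbers indexed by the chords. The pair $\{0,m\}$ is not a chord, and we set $x_{0m}=1$. For $0\le a<b\le n$ define

$$
P_{ab}=P_{ab}(x)=\prod_{0\le i<a}\ \prod_{b\le j<n}x_{ij}.
$$

Every pair $\{i,j\}$ occurring here is a chord or is $\{0,m\}$. If $a=0$ or $b=n$, the product is empty and equals $1$. Also $P_{1m}=x_{0m}=1$.

For a chord with $i<j$, we have $P_{i+1,j}/P_{ij}=x_{ij}x_{i,j+1}\cdots x_{im}$. The quotient $P_{i+1,j+1}/P_{i,j+1}$ is the same product without its first factor. Hence

$$
x_{ij}=\frac{P_{i+1,j}\,P_{i,j+1}}{P_{ij}\,P_{i+1,j+1}}, \tag{2}
$$

so the numbers $P_{ab}(x)$ with $1\le a<b\le m$ determine $x$.

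For the partition defining $R_{abc}$, the products $P_{ab}$, $P_{bc}$ and $P_{ac}$ run over $A\times(C\cup D)$, $(A\cup B)\times D$ and $A\times D$ respectively. Hence

$$
x_{A,C}=\frac{P_{ab}}{P_{ac}},\qquad x_{B,D}=\frac{P_{bc}}{P_{ac}}. \tag{3}
$$

Finally, for $z\in\mathcal M_{0,n}(\mathbb R)$ we have

$$
P_{ab}(u(z))=z_b-z_a\qquad(1\le a<b\le m). \tag{4}
$$

To see this, put $d_{ab}=z_b-z_a$ for $1\le a<b\le m$, and put $d_{ab}=1$ if $a=0$ or $b=n$. The factors of (1) that contain $\infty$ cancel, so for $i<j$

$$
u_{ij}=\frac{d_{i+1,j}/d_{ij}}{d_{i+1,j+1}/d_{i,j+1}}.
$$

This also holds for $u_{0m}=1$, because $d_{1m}=1$. The product over $b\le j<n$ telescopes to $d_{i+1,b}/d_{ib}$. The product of these quotients over $0\le i<a$ telescopes to $d_{ab}$, which proves (4).

### Step 2. Realizable patterns are consistent

By (3) and (4), the relation $R_{abc}$ reads

$$
\frac{z_b-z_a}{z_c-z_a}+\frac{z_c-z_b}{z_c-z_a}=1,
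$$

which is true. Every extended relation is obtained from some $R_{abc}$ by rotating the labels, so all of them hold on $\mathcal M_{0,n}(\mathbb R)$. Two negative numbers cannot sum to $1$. Thus (i) implies (ii), and (ii) trivially implies (iii).

### Step 3. Condition (iii) is transitivity

Let $s$ be any sign pattern. For $1\le a<b\le m$, declare

$$
a\prec b\ \text{ if } P_{ab}(s)=+1,\qquad\quad b\prec a\ \text{ if } P_{ab}(s)=-1 .
$$

Any two distinct elements of $\{1,\dots,m\}$ are then related in exactly one direction; that is, $\prec$ is a *tournament*. Since $P_{1m}=1$, we have $1\prec m$.

By (2), the patterns $\operatorname{sgn}u(z)$ and $s$ are equal if and only if all the monomials $P_{ab}$ agree on them. By (4), $P_{ab}(\operatorname{sgn}u(z))=\operatorname{sgn}(z_b-z_a)$. Therefore

$$
\mathcal M(s)=\{z:\ z_a<z_b\text{ whenever }a\prec b\}. \tag{5}
$$

By (3), $s$ violates $R_{abc}$ exactly when $P_{ab}(s)=P_{bc}(s)=-P_{ac}(s)$. In other words,

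$$
s\text{ violates }R_{abc}\iff a\prec b\prec c\prec a\ \text{ or }\ c\prec b\prec a\prec c. \tag{6}
$$

Now assume (iii). By (6), the tournament has no directed triangle. So $p\prec q\prec r$ forces $p\prec r$, and $\prec$ is a linear order, say $w_1\prec\dots\prec w_m$. By (5),

$$
\mathcal M(s)=\{z\in\mathbb R^m:\ z_1=0,\ z_m=1,\ z_{w_1}<z_{w_2}<\dots<z_{w_m}\}.
$$

This set is non-empty because $1\prec m$, which proves (i). It is convex, and hence connected.

For the all-positive pattern, every $P_{ab}$ equals $1$, so the order is $1\prec2\prec\dots\prec m$. Hence relabelling the points and renormalizing,

$$
z\longmapsto\left(\frac{z_{w_k}-z_{w_1}}{z_{w_m}-z_{w_1}}\right)_{k=1,\dots,m},
$$

maps $\mathcal M(s)$ bijectively onto $\mathcal M(+)$. The inverse is the same formula for the inverse permutation. Both maps are rational with non-vanishing denominators, and so are the changes of coordinates (1) and (4) between $z$ and $u$. Thus $\mathcal M(s)$ and $\mathcal M(+)$ are isomorphic semi-algebraic sets, in either system of coordinates. $\blacksquare$

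## 3. Consequences and an example

**Corollary** (the type $A$ case of [1, Conjecture 11.1], first proved in [3]). *The map $s\mapsto\mathcal M(s)$ is a bijection from the consistent sign patterns to the connected components of $\mathcal M_{0,n}(\mathbb R)$. There are $(n-1)!/2$ of each.*

*Proof.* The sets $\mathcal M(s)$ are open and disjoint. By the theorem, those with $s$ consistent are non-empty and connected, and they cover $\mathcal M_{0,n}(\mathbb R)$. They are therefore its components. By Step 3, they correspond to the possible orderings of $z_1,\dots,z_m$ with $z_1=0$ and $z_m=1$. There are $m!/2$ such orderings. $\blacksquare$

The same construction describes the inconsistent patterns as well.

**Proposition.** *The construction of Step 3 is a bijection from all sign patterns to the tournaments on $\{1,\dots,m\}$ with $1\prec m$. Moreover, for each triple $1\le a<b<c\le m$, some sign pattern violates $R_{abc}$ and no other relation in* (iii). *Hence no relation can be omitted from* (iii).

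*Proof.* The map is injective by (2). The number of chords is $\binom n2-n=\binom m2-1$. So both sets have $2^{\binom m2-1}$ elements, and the map is bijective.

Take a linear order on $\{1,\dots,m\}$ whose first three elements are $a,b,c$, in that order. Reverse only the relation between $a$ and $c$. The resulting tournament has $\{a,b,c\}$ as its only directed triangle. If necessary, reverse all relations to obtain $1\prec m$; this does not change which triples are directed triangles. By (6), the corresponding sign pattern has the stated property. $\blacksquare$

**Example.** For $n=5$ the chords are $02,03,13,14,24$, and

$$
(P_{12},P_{13},P_{14},P_{23},P_{24},P_{34})=(x_{02}x_{03},\ x_{03},\ 1,\ x_{03}x_{13}x_{14},\ x_{14},\ x_{14}x_{24}).
$$

The all-negative pattern gives the signs $(+,-,+,-,-,+)$, and hence the order $3\prec1\prec4\prec2$. Adding the point $z_5=z_0=\infty$ gives the dihedral ordering $1\,4\,2\,5\,3$. This agrees with [3, Example 2.6], where the correspondence is found by composing three changes of chart.

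## References

[1] N. Arkani-Hamed, S. He and T. Lam, *Cluster configuration spaces of finite type*, SIGMA **17** (2021), 092. arXiv:2005.11419.

[2] F. Brown, *Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$*, Ann. Sci. Éc. Norm. Supér. (4) **42** (2009), 371–489. arXiv:math/0606419.

[3] V. Calvo Cortes and H. Tillmann-Morris, *Dihedral sign patterns in $\mathcal M_{0,n}$*, arXiv:2508.14714 (2025).

[4] Z. Koba and H. B. Nielsen, *Manifestly crossing-invariant parametrization of $n$-meson amplitude*, Nuclear Phys. B **12** (1969), 517–536.

[5] T. Lam, *Moduli spaces in positive geometry*, Le Matematiche **80** (2025), 17–101. arXiv:2405.17332.
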